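\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\Hreg}{\mathcal H_{\rm reg}}
\newcommand{\Chow}{{\rm Chow}}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ep}{\epsilon}
\newcommand{\W}{\widetilde}

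\begin{document}
\title[The functional equation for Euler numbers]
{On the functional equation for the Euler numbers of moduli spaces
of curves and points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Qin conjectured that the reduced generating series for the Euler
numbers of the Hilbert schemes of curves on a smooth projective variety $X$
is rational, and invariant under $q \to 1/q$ if $K_X = 0$. Toda proved this
for Calabi-Yau $3$-folds. We prove both properties on an arbitrary $3$-fold
for every $1$-cycle whose multiple components have canonical degree zero.
We disprove the conjecture for a Calabi-Yau manifold of each dimension at
least four, and for the Hilbert square of every K3 surface. Finally, we show
that in dimension at least two, the varieties on which both properties hold
cycle by cycle are exactly the $3$-folds with numerically trivial canonical
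class.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of \cite{MNOP} predict that the reduced Donaldson-Thomas
series of a $3$-fold is a rational function of $q$, and that in the
Calabi-Yau case it is unchanged by $q \to 1/q$. Li and Qin \cite{LQ} asked
for the same properties of the topological Euler numbers of the underlying
moduli spaces, which make sense in every dimension.

Let $X$ be a smooth projective complex variety of dimension $r \ge 2$. For
$\beta \in H_2(X; \Z)$, let $\mathfrak I_n(X, \beta)$ be the Hilbert scheme
of subschemes $Z$ of dimension at most one with $[Z] = \beta$ and
$\chi(\OO_Z) = n$. For an effective $1$-cycle $\gamma$, let
$\mathfrak I_n(X, \gamma)$ be the locus where the fundamental cycle of $Z$
equals $\gamma$. Put
\[
\ZZ_\beta(q) = \frac{\sum_n \chi(\mathfrak I_n(X, \beta))\, q^n}
{\sum_n \chi(X^{[n]})\, q^n}, \qquad
\ZZ_\gamma(q) = \frac{\sum_n \chi(\mathfrak I_n(X, \gamma))\, q^n}
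{\sum_n \chi(X^{[n]})\, q^n},
\]
where $X^{[n]}$ is the Hilbert scheme of $n$ points. We call a Laurent series
{\it symmetric} if it is the expansion of a rational function invariant under
$q \to 1/q$.

\begin{conjecture}[{\cite[Conjecture~1.1]{LQ}}] \label{conj}
The series $\ZZ_\beta$ is rational. If $K_X = 0$, then it is symmetric.
\end{conjecture}

Li and Qin verified this for the fiber class of a Zariski-locally trivial
fibration in smooth curves, provided that $r \le 3$ or $K_X = 0$. Toda
\cite{To1, To2} proved it for Calabi-Yau $3$-folds. Bridgeland \cite{Br2}
gave another proof, which covers the Donaldson-Thomas invariants as well, and
Oberdieck \cite{Ob} treated a fixed curve in a Calabi-Yau $3$-fold.
Irreducible classes and integral Gorenstein curves had been handled by
Pandharipande and Thomas \cite{PT2}. On an arbitrary $3$-fold, Stoppa and
Thomas \cite{ST} identified $\ZZ_\beta$ with the series of Euler numbers of
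the spaces of stable pairs.

In this paper, we determine how far the functional equation extends. The
condition $K_X = 0$ turns out to be stronger than necessary in dimension
three, and insufficient in every higher dimension.

\begin{definition} \label{def_adm}
An effective cycle $\gamma = \sum_i m_i C_i$, with distinct integral curves
$C_i$, is {\it admissible} if $K_X \cdot C_i = 0$ whenever $m_i \ge 2$. A
class $\beta$ is {\it admissible} if all the effective cycles of class
$\beta$ are admissible.
\end{definition}

\begin{theorem} \label{thm_3}
Let $X$ be any smooth projective $3$-fold. Then $\ZZ_\gamma$ and $\ZZ_\beta$
are symmetric for all admissible cycles $\gamma$ and all admissible classes
$\beta$. Their poles in $\C^*$ are roots of unity.
\end{theorem}

In fact, Toda's product formula holds for these cycles
(Theorem~\ref{thm_prod}). The following classes are visibly admissible.

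\begin{corollary}
On a smooth projective $3$-fold $X$, the series $\ZZ_\beta$ is symmetric in
each of the following cases:
\begin{enumerate}
\item[(i)] $K_X$ or $-K_X$ is nef, and $K_X \cdot \beta = 0$;
\item[(ii)] $\pi_* \beta = 0$ for a morphism $\pi$ to a projective variety
such that $K_X$ has degree zero on all the curves contracted by $\pi$;
\item[(iii)] every effective cycle of class $\beta$ is reduced.
\end{enumerate}
\end{corollary}

Case (ii) includes all the vertical classes of a relatively minimal elliptic
fibration, with no restriction on the singular or multiple fibers.

\begin{theorem} \label{thm_4}
Let $r \ge 4$.
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj} fails for some $r$-fold $X$ with
$K_X = 0$ and $H^i(X, \OO_X) = 0$ for $0 < i < r$. It also fails for the
Hilbert square of every projective K3 surface.
\item[(ii)] Every smooth projective $r$-fold contains a smooth curve $C$
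such that $\ZZ_{2C}$ is not a rational function satisfying an equation
$\ZZ_{2C}(1/q) = \pm q^k \, \ZZ_{2C}(q)$ with $k \in \Z$.
\end{enumerate}
\end{theorem}

The two theorems lead to a classification.

\begin{theorem} \label{thm_iff}
Let $X$ be a smooth projective variety of dimension $r \ge 2$. Then
$\ZZ_\gamma$ is symmetric for all effective $1$-cycles $\gamma$ if and only
if $r = 3$ and $K_X$ is numerically trivial.
\end{theorem}

We remark that the second conjecture of \cite{LQ}, on punctual partitions,
is also false for every $r \ge 4$ (Proposition~\ref{prop_part}). On the other
hand, our results do not decide rationality by itself, either for $r \ge 4$
or for inadmissible classes on $3$-folds. In Theorem~\ref{thm_4}~(i), we
exhibit a class $\beta$ such that $\ZZ_\beta$ and $\ZZ_{2\beta}$ cannot both
be symmetric.

The proof of Theorem~\ref{thm_3} follows the wall-crossing scheme of Toda, in
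the form given by Bridgeland. That scheme rests on Joyce's integration map,
whose compatibility with Poisson brackets is proved using $K_X = 0$. Stoppa
and Thomas could drop this condition because a $0$-dimensional sheaf is
isomorphic to its twist by $K_X$. The same is false for $1$-dimensional
sheaves. Our main idea is that the twist need only {\it permute} the
semistable sheaves, for then the error terms cancel after integration. For an
admissible cycle, this is achieved by modifying $K_X$ along the reduced
components.

For Theorem~\ref{thm_4}, the difficulty is that $\ZZ_{2C}$ involves the
generating series of $r$-dimensional partitions, for which no formula is
known. Moreover, finitely many coefficients cannot rule out a functional
equation. We observe that the unknown series occurs to an even power. A
theorem of Fatou then yields an obstruction from the parity of the orders of
the zeros.

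Here is the plan of the paper. Sect.~\ref{sect_hodge} collects the facts on
Euler numbers which we need. In Sect.~\ref{sect_hall}, we set up the Hall
algebra, and in Sect.~\ref{sect_twist} we prove the cancellation.
Theorem~\ref{thm_3} is obtained in Sect.~\ref{sect_ss}. In
Sect.~\ref{sect_punc}, we express the series of a double curve through
punctual spaces. Theorems~\ref{thm_4} and \ref{thm_iff} are proved in
Sect.~\ref{sect_high}.

\section{\bf Virtual Hodge polynomials and constructible functions}
\label{sect_hodge}

We write $e(Y; s, t)$ for the virtual Hodge polynomial of a variety $Y$, so
that $e(Y; 1, 1) = \chi(Y)$. The following facts are standard.

\begin{enumerate}
\item[(i)] Let $K({\rm St})$ be the Grothendieck ring of stacks of finite
type with affine stabilizers, and let $\LL = [\C]$. Then $K({\rm St})$ is
obtained from the Grothendieck ring $K({\rm Var})$ of varieties by inverting
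$\LL$ and all $\LL^j - 1$, $j \ge 1$ (see \cite[\S 3]{Br1}). Hence $e$ extends
to a homomorphism $K({\rm St}) \to \Q(s, t)$ with $e(\LL) = st$. All our
Grothendieck groups have rational coefficients.

\item[(ii)] Constructible functions can be integrated against $\chi$.
Integration along the fibers of a morphism preserves constructibility and
satisfies Fubini's theorem.

\item[(iii)] A variety with a torus action has the same Euler number as its
fixed locus.

\item[(iv)] The effective $1$-cycles on $X$ of bounded degree form a
projective scheme, and addition of cycles is a morphism with finite fibers.
For a flat family of sheaves of dimension at most one, the fundamental cycle
is a morphism on each stratum of a suitable stratification of the base
(see \cite[Chapter~I]{Kol}).
\end{enumerate}

Let $\Chow_\beta$ be the space of effective cycles of class $\beta$. By (ii)
and (iv), we have, coefficient by coefficient,
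\begin{equation} \label{chow}
\ZZ_\beta = \int_{\Chow_\beta} \ZZ_\gamma \, d\chi(\gamma).
\end{equation}

For a coherent sheaf $\mathcal F$ on $X$, let $\Quot^n(\mathcal F)$ be the
scheme of its quotients of length $n$. Let $\Quot^n_x(\mathcal F)$ be the
locus of those supported at $x$. The next lemma is Cheah's argument
\cite{Che}, as used in \cite[Sect.~6]{LQ}.

\begin{lemma} \label{lem_cheah}
Let $X = \coprod_j X_j$ be a finite stratification. Assume that the series
$\sum_n \chi(\Quot^n_x(\mathcal F))\, q^n$ takes the same value $U_j$ at all
$x \in X_j$. Then
\[
\sum_n \chi(\Quot^n(\mathcal F))\, q^n = \prod_j U_j^{\chi(X_j)}.
\]
\end{lemma}
\begin{proof}
The fibers of the support map to ${\rm Sym}^n X$ are products of punctual
Quot-schemes. The space of $k$ distinct ordered points of $X_j$ has Euler
number $k! \binom{\chi(X_j)}{k}$. So by Fubini's theorem, the left side is
$\prod_j \sum_k \binom{\chi(X_j)}{k} (U_j - 1)^k$.
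\end{proof}

\section{\bf The Hall algebra of $1$-dimensional sheaves}
\label{sect_hall}

Until the end of Sect.~\ref{sect_ss}, $X$ is a smooth projective $3$-fold. We
fix a very ample line bundle $\OO_X(1)$ and an integer $d > 0$, and consider
only cycles and sheaves of degree at most $d$. The results of this section
are due to Joyce \cite{Jo1, Jo2}, and we use the language of \cite{Br1, Br2}.
We include enough detail to show that they need no condition on $K_X$.

Let $\M$ be the stack of coherent sheaves on $X$ which are zero or pure of
dimension one. Let $\M_{\gamma, n}$ be the locus of sheaves $F$ with
fundamental cycle $\gamma$ and $\chi(F) = n$. The Grothendieck group
$K({\rm St}/\M)$ is an associative $K({\rm St})$-algebra. The product $a * b$
parametrizes the extensions $0 \to A \to F \to B \to 0$ with $A$ from $a$ and
$B$ from $b$. This algebra is graded by $(\deg F, \chi(F))$.

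Let $\mathcal H$ be the algebra obtained by discarding the components of
degree greater than $d$, and allowing infinite sums of homogeneous components
on which $\chi$ is bounded below. An element with degree-$0$ part $1$ has an
inverse, a logarithm and rational powers, all given by finite sums.

\begin{definition}
An element of $\mathcal H$ is {\it regular} if each homogeneous component is
a linear combination of classes $[Y \to \M]$, with $Y$ a variety, over the
ring $K({\rm Var})\big[\LL^{-1}, [\PP^j]^{-1} : j \ge 1\big]$. The regular
elements form a submodule $\Hreg$.
\end{definition}

Let $a$ be regular and homogeneous, and let $E \subset \M$ be constructible.
Then $e(a|_E; s, t)$ is a rational function defined at $(1, 1)$. For a
locally constructible function $\varphi: \M \to \Q$, put
\begin{equation} \label{def_int}
\int_a \varphi = \sum_{c \in \Q} c \cdot e\big(a|_{\varphi^{-1}(c)}; 1, 1\big).
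\end{equation}
For $a = [Y \to \M]$, this is $\int_Y \varphi \, d\chi$. For $a \in \Hreg$,
we define the formal sum
\[
I(a) = \sum_{\gamma} \sum_n e\big(a|_{\M_{\gamma, n}}; 1, 1\big)\,
q^n v^\gamma
\]
over the effective cycles $\gamma$ of degree at most $d$. Such sums are
multiplied by the rule $v^\gamma v^{\gamma'} = v^{\gamma + \gamma'}$, truncated
in degree $d$. For fixed $n$, the coefficient of $q^n v^\gamma$ in $I(a)$ is
a constructible function of $\gamma$. Finally, put
\[
\{a, b\} = \frac{a * b - b * a}{\LL - 1}, \qquad
f(A, B) = \dim \Ext^1(A, B) - \dim \Hom(A, B).
\]

\begin{lemma} \label{lem_reg}
Let $a, b \in \Hreg$. Then $a * b$ and $\{a, b\}$ are regular, and
$I(a * b) = I(a) I(b)$. The coefficient of $q^n v^\gamma$ in $I(\{a, b\})$ is
\begin{equation} \label{bracket}
\sum_{\substack{\gamma_1 + \gamma_2 = \gamma \\ n_1 + n_2 = n}}
\int_{A \in a|_{\M_{\gamma_1, n_1}}} \int_{B \in b|_{\M_{\gamma_2, n_2}}}
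\big( f(B, A) - f(A, B) \big).
\end{equation}
\end{lemma}
\begin{proof}
By linearity, we may take $a = [Y_1 \to \M]$ and $b = [Y_2 \to \M]$ with
varieties $Y_1$ and $Y_2$. The stack of extensions of $B$ by $A$ is the
quotient of $\Ext^1(B, A)$ by the trivial action of $\Hom(B, A)$. Stratify
$Y_1 \times Y_2$ by subvarieties $T_j$ over which these spaces form vector
bundles $\mathcal E_j^1$ and $\mathcal E_j^0$. Separating the split extensions
from the others gives
\[
a * b = \sum_j \LL^{-{\rm rk}\, \mathcal E_j^0}
\Big( [T_j \xrightarrow{A \oplus B} \M]
+ (\LL - 1)\, [\PP(\mathcal E_j^1) \to \M] \Big),
\]
as in the proof of \cite[Theorem~5.1]{Br1}. So $a * b$ is regular, and is
congruent modulo $(\LL - 1)\Hreg$ to the family of direct sums. This proves
the first assertions. A stratum $T_j$ contributes
$(st)^{f(B, A)} e(T_j; s, t)$ to $e(a * b; s, t)$, and the same holds after
restricting to $\M_{\gamma, n}$. Subtract the corresponding expression for
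$b * a$, divide by $st - 1$, and set $s = t = 1$ to obtain (\ref{bracket}).
\end{proof}

The slope of a nonzero $F \in \M$ is $\chi(F)/\deg F$. Since $\deg F \le d$,
the slopes form a discrete set. Tensoring with $\OO_X(1)$ raises the slope
by $1$, and the semistable sheaves of a fixed slope are bounded \cite{HL}.
For an interval $J$ which is bounded below, let $1_J \in \mathcal H$ be the
class of the open substack of sheaves all of whose Harder-Narasimhan slopes
lie in $J$. The zero sheaf is included. For $\mu \in \Q$, put
\[
1_\mu = 1_{\{\mu\}}, \qquad \ep_\mu = \log 1_\mu, \qquad
\eta_\mu = (\LL - 1)\, \ep_\mu.
\]

The next lemma is Joyce's no-poles theorem (\cite[Theorem~8.7]{Jo2},
\cite[Theorem~6.3]{Br2}). We give a short proof using the pairs of \cite{JS}.

\begin{lemma} \label{lem_poles}
The element $\eta_\mu$ is regular.
\end{lemma}
\begin{proof}
The semistable sheaves of slope $\mu$, together with zero, form an abelian
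category of finite length. Choose $k > -\mu$ such that $H^1(F(k)) = 0$ for
all its objects $F$ of degree at most $d$. Let $\rho$ be the automorphism of
$\mathcal H$ which multiplies each homogeneous component by
$\LL^{\chi(F(k))}$. Then $\rho(1_\mu)$ is the class of the stack of objects
$F$ with a section of $F(k)$.

Each section lies in a smallest subobject. Therefore
$\rho(1_\mu) = G * 1_\mu$, where $G$ is the class of the pairs whose section
lies in no proper subobject. If $g$ is an automorphism of such a pair, then
$\ker(g - 1)$ contains the section, so $g = 1$. Hence $G$ is regular, and so
is $\log G$.

By Lemma~\ref{lem_reg}, $(\LL - 1)^{-1} \Hreg$ is a Lie algebra under the
commutator, and $\Hreg$ is an ideal in it. Suppose that $\eta_\mu$ is regular
in degrees less than $j$. Then so is $\delta = \rho(\ep_\mu) - \ep_\mu$. By
the Baker-Campbell-Hausdorff formula,
\[
\log G = \log \big( \exp(\ep_\mu + \delta) * \exp(-\ep_\mu) \big)
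\]
differs from $\delta$ by iterated commutators of $\ep_\mu$ and $\delta$, each
involving $\delta$. In degree $j$, these commutators use only components of
lower degree, so they are regular. Thus $\delta$ is regular in degree $j$. In
this degree, either $\eta_\mu = 0$ or
$\delta = [\PP^{(\mu + k)j - 1}]\, \eta_\mu$. This completes the induction.
\end{proof}

For $\gamma \ne 0$, define the rational numbers $N_{n, \gamma}$ by
\[
I(\eta_\mu) = \sum_{n/\deg \gamma = \mu} N_{n, \gamma}\, q^n v^\gamma.
\]

The functor $F \mapsto F^D = \mathcal Ext^2(F, K_X)$ is an involution of $\M$
which preserves cycles and reverses short exact sequences. Moreover,
$H^i(F^D)$ is dual to $H^{1-i}(F)$. So this functor induces an anti-involution
$\DD$ of $K({\rm St}/\M)$, and $\DD(1_J) = 1_{-J}$ for bounded $J$. Using
$\DD$ and the twist by $\OO_X(1)$, we obtain
\begin{equation} \label{period}
N_{n, \gamma} = N_{-n, \gamma} = N_{n + \deg \gamma, \gamma}.
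\end{equation}

\section{\bf Twisting by the canonical bundle}
\label{sect_twist}

This section contains our substitute for the Calabi-Yau condition. For two
formal sums, we write $\equiv$ if their coefficients of $v^\gamma$ agree for
all admissible $\gamma$. An effective subcycle of an admissible cycle is
admissible. Hence $\equiv$ is compatible with products.

\begin{lemma} \label{lem_twist}
Let $\gamma$ be admissible. There exist a subscheme $W \subset X$ and a line
bundle $K'$ on $W$ with the following properties.
\begin{enumerate}
\item[(i)] Every $F \in \M$ whose cycle is at most $\gamma$ is an
$\OO_W$-module. The operation $\tau(F) = F \otimes K'$ on these sheaves
preserves the cycle, the Euler characteristic and semistability.
\item[(ii)] If the cycles of $A, B \in \M$ add up to $\gamma$, then
$f(A, B) = f(B, \tau(A))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\gamma = \sum_i m_i C_i$, and let $\Gamma = \bigcup_i C_i$ with its
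reduced structure. Let $W$ be defined by $I_\Gamma^m$, where
$m = \max_i m_i$. If the cycle of $F$ is at most $\gamma$, then
$I_\Gamma^m F$ vanishes at the generic points of $\Gamma$. It is therefore
zero by purity.

For each $i$ with $m_i = 1$, choose a smooth point $x_i$ of $\Gamma$ lying on
$C_i$. A local function which restricts to a uniformizer of $C_i$ at $x_i$
defines a Cartier divisor $D_i$ on $W$, supported at $x_i$. Put
\[
K' = K_X|_W \otimes \OO_W\Big( -\sum_{m_i = 1} (K_X \cdot C_i)\, D_i \Big).
\]
Since $\gamma$ is admissible, $K'$ has degree zero on every $C_i$. So
tensoring with $K'$ preserves the cycle and the Euler characteristic of every
coherent $\OO_W$-module. Applying this to subsheaves, we obtain (i).

For (ii), the Riemann-Roch theorem gives
$\sum_j (-1)^j \dim \Ext^j(A, B) = 0$, because both sheaves are supported in
codimension two. By Serre duality, this reads
\[
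f(A, B) = f(B, A \otimes K_X).
\]
The sheaves $A \otimes K_X$ and $\tau(A)$ have a common subsheaf such that
both quotients are supported at those points $x_i$ which lie in $\Supp(A)$.
For such an $i$, the curve $C_i$ occurs in the cycle of $A$. As $m_i = 1$, it
does not occur in the cycle of $B$, and so $x_i \notin \Supp(B)$. It follows
that $\Ext^j(B, A \otimes K_X) \cong \Ext^j(B, \tau(A))$ for all $j$.
\end{proof}

\begin{proposition} \label{prop_cancel}
For every $\mu \in \Q$ and every $b \in \Hreg$, we have
$I(\{\eta_\mu, b\}) \equiv 0$.
\end{proposition}
\begin{proof}
Fix an admissible cycle $\gamma$ and one summand in (\ref{bracket}). Let $a$
be the restriction of $\eta_\mu$ to $\M_{\gamma_1, n_1}$. On this locus,
define the locally constructible function
\[
\varphi(A) = \int_{B \in b|_{\M_{\gamma_2, n_2}}} f(B, A).
\]
By Lemma~\ref{lem_twist}~(ii), the summand equals
$\int_a \varphi - \int_a \varphi \circ \tau$.

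Expanding the logarithm, we have
\[
a = (\LL - 1) \sum_{k \ge 1} \frac{(-1)^{k-1}}{k}\,
[\mathfrak F_k \to \M].
\]
Here $\mathfrak F_k$ parametrizes the sheaves in $\M_{\gamma_1, n_1}$ with a
filtration having $k$ nonzero semistable factors of slope $\mu$. These
sheaves are $\OO_W$-modules, so we may regard $\mathfrak F_k$ as a stack of
filtered sheaves on $W$ without changing its class. By
Lemma~\ref{lem_twist}~(i), tensoring with $K'$ is an automorphism of
$\mathfrak F_k$ covering $\tau$. Thus $a|_E$ and $a|_{\tau^{-1}(E)}$ have the
same image under $e$ for every constructible $E$. By (\ref{def_int}), the
summand is zero.
\end{proof}

Note that no invariance is required of $b$. This is essential, since $b$ will
involve sheaves with sections.

Let $\sigma$ be the automorphism of $\mathcal H$ which multiplies the
components with $\chi = n$ by $\LL^n$. Put
$\theta_\mu = \sum_{n/\deg \gamma = \mu} n N_{n, \gamma}\, q^n v^\gamma$.

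\begin{corollary} \label{cor_wall}
Let $b \in \Hreg$ and $c \in \Q$. Then
$b' = \sigma(1_\mu^c) * b * 1_\mu^{-c}$ is regular, and
\[
I(b') \equiv \exp(c\, \theta_\mu)\, I(b).
\]
\end{corollary}
\begin{proof}
We have $b' = \exp(cT)(b)$ for the nilpotent operator
\[
T(u) = \sigma(\ep_\mu) * u - u * \ep_\mu
= \frac{\sigma(\eta_\mu) - \eta_\mu}{\LL - 1} * u + \{\eta_\mu, u\}.
\]
By Lemmas~\ref{lem_reg} and \ref{lem_poles}, $T$ preserves $\Hreg$. Since
$(\LL^n - 1)/(\LL - 1)$ specializes to $n$, Proposition~\ref{prop_cancel}
gives $I(T(u)) \equiv \theta_\mu I(u)$ for all $u \in \Hreg$.
\end{proof}

\section{\bf Reduction to semistable sheaves}
\label{sect_ss}

We now combine Corollary~\ref{cor_wall} with the Hall algebra identities used
in \cite{Br2}.

A {\it stable pair} is a sheaf $F \in \M$ with a section whose cokernel has
finite length. Stable pairs have projective fine moduli spaces \cite{PT1}, so
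they define an element $\mathcal P \in \Hreg$. Stoppa and Thomas
\cite[Theorem~1.5]{ST} prove the following for a Cohen-Macaulay curve $Y$ in
any smooth projective $3$-fold. The series of Euler numbers of the subschemes
with maximal Cohen-Macaulay subcurve $Y$ equals $\sum_n \chi(X^{[n]}) q^n$
times that of the stable pairs with support $Y$. Integrating over the curves
$Y$ with a given cycle, we get
\begin{equation} \label{DTPT}
I(\mathcal P) = \sum_\gamma \ZZ_\gamma\, v^\gamma.
\end{equation}

Let $1_J^\OO$ be the class of the stack of sheaves with Harder-Narasimhan
slopes in $J$, equipped with an arbitrary section. It is obtained from $1_J$
by multiplying the stratum $h^0(F) = k$ by $\LL^k$.

\begin{lemma} \label{lem_id}
For a sufficiently large integer $m$, we have
\[
\mathcal P * 1_{[-m, \infty)} = 1^\OO_{[-m, \infty)}
= \sigma(1_{(m, \infty)}) * 1^\OO_{[-m, m]}.
\]
\end{lemma}
\begin{proof}
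For curves $Y \subset X$ of degree at most $d$, the numbers $\chi(\OO_Y)$ are
bounded below. Hence so is $\chi(F)$ for stable pairs. A pure quotient of a
stable pair is again a stable pair. So for large $m$, all the
Harder-Narasimhan slopes of a stable pair are at least $-m$.

Given a section of $F \in \M$, the saturation $F'$ of its image is the unique
subsheaf which forms a stable pair with this section and has $F/F' \in \M$.
By the choice of $m$, the slopes of $F$ are at least $-m$ if and only if those
of $F/F'$ are. This proves the first identity.

By boundedness, we may enlarge $m$ so that $H^1(F_+) = 0$ whenever all the
slopes of $F_+$ exceed $m$. Let $F_+ \subset F$ be the part of the
Harder-Narasimhan filtration with slopes exceeding $m$. Then
$h^0(F) = \chi(F_+) + h^0(F/F_+)$, which gives the second identity.
\end{proof}

\begin{theorem} \label{thm_prod}
There are Laurent polynomials $L_\gamma(q) = L_\gamma(1/q)$ such that
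\begin{equation} \label{prod}
\sum_\gamma \ZZ_\gamma\, v^\gamma \equiv
\exp\Big( \sum_{\gamma \ne 0} \sum_{n > 0} n N_{n, \gamma}\,
q^n v^\gamma \Big) \cdot \sum_\gamma L_\gamma\, v^\gamma.
\end{equation}
On the cycles of degree at most $d$, the function $\gamma \mapsto L_\gamma$
takes finitely many values and has constructible level sets.
\end{theorem}
\begin{proof}
Put $U = 1_{(0, \infty)} * 1_0^{1/2}$ and
$\mathcal L = \sigma(U)^{-1} * \mathcal P * U$. By the Harder-Narasimhan
filtration, $1_{(0, \infty)}$ is the product of the elements $1_\mu$,
$\mu > 0$, in decreasing order of $\mu$. Only finitely many factors affect a
given component of $\mathcal L$. Since $\theta_0 = 0$, repeated use of
Corollary~\ref{cor_wall} shows that $\mathcal L$ is regular and that
\[
I(\mathcal L) \equiv \exp\Big( -\sum_{\mu > 0} \theta_\mu \Big)\,
I(\mathcal P).
\]
In view of (\ref{DTPT}), this is (\ref{prod}) with
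$\sum_\gamma L_\gamma v^\gamma = I(\mathcal L)$.

Next, $1_{[-m, \infty)} = U * 1_0^{1/2} * 1_{[-m, 0)}$ and
$\sigma(1_0) = 1_0$. So Lemma~\ref{lem_id} gives
\begin{equation} \label{finite}
\mathcal L = 1_0^{-1/2} * \sigma(1_{(0, m]})^{-1} * 1^\OO_{[-m, m]}
* 1_{[-m, 0)}^{-1} * 1_0^{-1/2}.
\end{equation}
All the intervals here are bounded. Hence $\mathcal L$ has finitely many
nonzero components. This proves that the $L_\gamma$ are Laurent polynomials,
and also the last assertion.

Finally, $\DD \sigma = \sigma^{-1} \DD$. The equality
$h^0(F^D) = h^0(F) - \chi(F)$ shows that
$\DD(1^\OO_{[-m, m]}) = \sigma^{-1}(1^\OO_{[-m, m]})$. Applying $\DD$ to
(\ref{finite}) reverses the factors and yields
$\DD(\mathcal L) = \sigma^{-1}(\mathcal L)$. Under $I$, the map $\DD$ becomes
$q \to 1/q$, while $\sigma$ becomes the identity. Thus
$L_\gamma(1/q) = L_\gamma(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_3}]
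Take $d$ at least as large as the degree of the given cycle or class. Let
$\mathcal S$ be the $\Q$-algebra of symmetric series whose poles in $\C^*$ are
roots of unity. For a cycle $\gamma$ of degree $k > 0$, (\ref{period}) gives
\[
h(q) := \sum_{n > 0} N_{n, \gamma}\, q^n
= \frac{\sum_{n=1}^k N_{n, \gamma}\, q^n}{1 - q^k},
\qquad h(1/q) = -h(q) - N_{0, \gamma}.
\]
Differentiating, we see that $\sum_{n > 0} n N_{n, \gamma} q^n$ lies in
$\mathcal S$. It is determined by finitely many constructible functions
of $\gamma$.

Now consider the $\mathcal S$-valued functions of $\gamma$ with finitely many
values and constructible level sets. They are closed under the product of
formal sums, by (ii) and (iv) of Sect.~\ref{sect_hodge}. So the coefficients
on the right side of (\ref{prod}) form such a function. It follows that
$\ZZ_\gamma \in \mathcal S$ for admissible $\gamma$. If $\beta$ is admissible,
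then (\ref{chow}) is a finite linear combination of elements of $\mathcal S$.
\end{proof}

\section{\bf Double curves and the punctual cases}
\label{sect_punc}

From now on, $r = \dim X \ge 2$ is arbitrary. For $k = 0, 1, 2$, consider the
ideal $I_k = (z_1^k, z_2, \ldots, z_{r-1})$ of $\C[z_1, \ldots, z_r]$. Let
$O$ be the origin of $\C^r$, and put
\[
V_k = \sum_{n \ge 0} \chi(\Quot^n_O(I_k))\, q^n, \qquad R_k = V_k/V_0.
\]
Using the diagonal torus, we see that $V_k$ counts the monomial ideals of
finite colength in $I_k$. In the notation of \cite{LQ},
$V_0 = \sum_n P_r(n) q^n$ counts the $r$-dimensional partitions, and
$V_1 = \sum_n \W P_r(n) q^n$ counts the punctual ones.

\begin{proposition} \label{prop_double}
Let $C \subset X$ be a smooth connected curve of genus $g$. Then
$\ZZ_C = q^{1-g} R_1^{2-2g}$, and $\ZZ_{C + C'} = \ZZ_C \ZZ_{C'}$ for any
smooth curve $C'$ disjoint from $C$. If the normal bundle $N$ of $C$ is a
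direct sum of line bundles of degrees $a_1, \ldots, a_{r-1}$, then
\begin{equation} \label{double}
\ZZ_{2C} = \big( q^{-a_1} + \cdots + q^{-a_{r-1}} \big)\, (q R_2)^{2-2g}.
\end{equation}
\end{proposition}
\begin{proof}
Let $Y$ be a Cohen-Macaulay curve. The subschemes $Z$ with maximal
Cohen-Macaulay subcurve $Y$ and $\chi(\OO_Z) = \chi(\OO_Y) + n$ are
parametrized by $\Quot^n(I_Y)$. The punctual Quot-schemes depend only on the
completed stalks of $I_Y$. So the first two formulas follow from
Lemma~\ref{lem_cheah}.

Suppose that $Y$ has cycle $2C$. By purity, $I_C^2 \subset I_Y$, and
$I_C/I_Y$ is a line bundle $M$ on $C$. In this way, the curves $Y$ correspond
to the line bundle quotients $N^\vee \to M$, and
$\chi(\OO_Y) = 2 - 2g + \deg M$. At each point of $C$, there are formal
coordinates in which $I_Y$ becomes $I_2$. By Lemma~\ref{lem_cheah}, the
contribution of $Y$ to $\ZZ_{2C}$ is $q^{\deg M} (q R_2)^{2-2g}$.

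It remains to integrate over the quotients $M$. The torus $(\C^*)^{r-1}$ acts
on them by scaling the summands of $N^\vee$. Its fixed points are the $r - 1$
projections, which have degrees $-a_i$. This gives (\ref{double}).
\end{proof}

We shall use Fatou's theorem \cite{Fa}: a power series with integer
coefficients which converges for $|q| < 1$ is either rational or
transcendental over $\Q(q)$.

\begin{lemma} \label{lem_fatou}
If $R_2^j$ is rational for some integer $j \ne 0$, then $R_2$ is rational.
\end{lemma}
\begin{proof}
First, we recall why $P_r(n)$ grows subexponentially. Regard a partition of
$n$ as an order ideal in $(\Z_{\ge 0})^r$. Each of its points has a coordinate
less than $\ell = \lfloor n^{1/r} \rfloor$. So it is determined by $r \ell$
slices, which are order ideals in $(\Z_{\ge 0})^{r-1}$ of total size at most
$rn$. Hence for $0 < x < 1$,
\[
P_r(n) \le x^{-rn} \Big( \sum_i P_{r-1}(i)\, x^i \Big)^{r\ell}.
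\]
By induction from $P_1(n) = 1$, we get $\limsup P_r(n)^{1/n} \le 1$.

A monomial ideal $J$ of colength $n$ in $I_2$ is determined by the ideals
$(J : z)$, where $z$ runs over the $r - 1$ generators of $I_2$. These are
monomial ideals of colength at most $n$. Thus both $V_0$ and $V_2$ converge
for $|q| < 1$, and $R_2 \in 1 + q\Z[[q]]$ is meromorphic in the unit disc.

We may assume $j > 0$. Write $R_2^j = u/w$ with $u, w \in \Z[q]$. Then $w R_2$
has no poles in the disc, since its $j$-th power is a polynomial. It is
algebraic and has integer coefficients. By Fatou's theorem, it is rational.
\end{proof}

It was conjectured in \cite{LQ} that $R_1 = (1 - q)^{2-r}$, and this was
proved there for $r \le 3$. The following count shows that it fails for all
$r \ge 4$. The count is elementary, and for $r = 4$ it may be familiar from
the enumeration of solid partitions with legs (cf.\ \cite{CK}).

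\begin{proposition} \label{prop_part}
$R_1 = (1 - q)^{2-r} - \binom{r-1}{3} q^4 + O(q^5)$.
\end{proposition}
\begin{proof}
Put $m = r - 1$ and work modulo $q^5$. The values of $P_r(n)$ for $n \le 4$
are $1$, $1$, $r$, $r + \binom r2$ and $r + 3\binom r2 + \binom r3$. So
\[
V_0 = (1-q)^{-1} (1-q^2)^{-m} (1-q^3)^{-\binom{m+1}{2}}
(1-q^4)^{-\binom{m+2}{3}}.
\]
The series $V_1$ counts the finite order ideals in the poset of monomials of
$I_1$. Those in which no monomial involves two of $z_1, \ldots, z_m$ are
counted by $p^m$, where $p = \prod_{i \ge 1} (1 - q^i)^{-1}$. Any other order
ideal of size at most four contains exactly one such monomial, of the form
$z_i z_j$. Hence
\[
V_1 = p^m + \binom m2 q\, (p-1)^2 p^{m-2}
= p^m \Big( 1 + \binom m2 (q^3 + 2q^4) \Big).
\]
Now divide, and use $\binom{m+2}{3} = m + 2\binom m2 + \binom m3$.
\end{proof}

\section{\bf Failure of the functional equation}
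\label{sect_high}

Formula (\ref{double}) expresses $\ZZ_{2C}$ as an explicit Laurent polynomial
times a square. This is all that we need to know about it.

\begin{proposition} \label{prop_parity}
Let $r \ge 4$, and let $C \subset X$ be a smooth connected curve of genus
$g \ne 1$. Assume that its normal bundle is a direct sum of $r - 2$ line
bundles of degree $a$ and one line bundle of degree $a' \ne a$. Then
$\ZZ_{2C}$ is not a rational function satisfying an equation
$\ZZ_{2C}(1/q) = \pm q^k\, \ZZ_{2C}(q)$.
\end{proposition}
\begin{proof}
By (\ref{double}),
\[
\ZZ_{2C} = q^{-a} \big( r - 2 + q^{a - a'} \big)\, (q R_2)^{2-2g}.
\]
Suppose that this is rational. Then $R_2$ is rational by
Lemma~\ref{lem_fatou}. So the points of $\C^*$ at which $\ZZ_{2C}$ has odd
order are exactly the roots of $q^{a - a'} = 2 - r$. As $r \ge 4$, they lie on
a single circle about the origin whose radius is not $1$. A functional
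equation would make this nonempty set invariant under $q \to 1/q$, which is
impossible.
\end{proof}

\begin{lemma} \label{lem_contr}
Let $r \ge 4$ and $K_X = 0$. Let $E \subset X$ be a divisor which is a
$\PP^1$-bundle over a smooth connected projective variety $S$ with
$\chi(S) \ne 0$. Assume that its fibers are exactly the integral curves
contracted by some morphism from $X$ to a projective variety. If $\beta$ is
the class of a fiber, then $\ZZ_\beta$ and $\ZZ_{2\beta}$ are not both
symmetric.
\end{lemma}
\begin{proof}
An effective cycle of class $k\beta$ has degree zero against the pull-back of
an ample divisor. So it is a sum of $k$ fibers. Since $K_X = 0$, the normal
bundle of a fiber $C$ is an extension
\[
0 \to \OO_C^{\oplus (r-2)} \to N \to \OO_C(-2) \to 0,
\]
which splits because $H^1(\OO_C(2)) = 0$. By (\ref{chow}) and
Proposition~\ref{prop_double},
\[
\ZZ_\beta = \chi(S)\, \ZZ_C, \qquad
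\ZZ_{2\beta} = \binom{\chi(S)}{2} \ZZ_C^2 + \chi(S)\, \ZZ_{2C}.
\]
If both series were symmetric, then $\ZZ_{2C}$ would be symmetric, contrary
to Proposition~\ref{prop_parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_4}]
(i) For a K3 surface $S$, apply Lemma~\ref{lem_contr} to the Hilbert-Chow
morphism of $S^{[2]}$. Its exceptional divisor is a $\PP^1$-bundle over $S$,
and $\chi(S) = 24$.

Now let $r \ge 4$ be arbitrary. Let $\mathbf P$ be the bundle of rank-$1$
quotients of $\OO^{\oplus r} \oplus \OO(2)$ over $\PP^1$. Its tautological
class $\xi$ defines a morphism $\phi: \mathbf P \to \PP^{r+2}$. The image is
a quadric of rank three with vertex $\Pi = \PP^{r-1}$. The morphism $\phi$
contracts a divisor $\Pi \times \PP^1$ to $\Pi$, and is an embedding on its
complement. Moreover, $-K_{\mathbf P} = (r+1)\xi$.

Let $X$ be the preimage of a general hypersurface of degree $r + 1$. It is
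smooth by Bertini's theorem, and $K_X = 0$. The sequence
$0 \to K_{\mathbf P} \to \OO_{\mathbf P} \to \OO_X \to 0$ shows that $X$ is
connected and that $H^i(X, \OO_X) = 0$ for $0 < i < r$. The curves in $X$
contracted by $\phi$ are the fibers of $S \times \PP^1 \to S$, where
$S \subset \Pi$ is a smooth hypersurface of degree $r + 1$. Since
\[
\chi(S) = r + \frac{(-r)^r - 1}{r + 1} \ne 0,
\]
Lemma~\ref{lem_contr} applies.

(ii) Let $H$ be a very ample divisor on $X$. Let $C$ be the intersection of
$r - 2$ general members of $|jH|$ and one general member of $|(j+1)H|$. Then
$C$ is smooth and connected, and its genus exceeds $1$ for large $j$. Its
normal bundle is $\OO_C(jH)^{\oplus (r-2)} \oplus \OO_C((j+1)H)$. So the
assertion follows from Proposition~\ref{prop_parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_iff}]
If $r = 3$ and $K_X$ is numerically trivial, then every cycle is admissible,
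and Theorem~\ref{thm_3} applies.

Conversely, assume that every $\ZZ_\gamma$ is symmetric. By
Theorem~\ref{thm_4}~(ii), $r \le 3$. If $r = 2$, then $I_1$ is principal and
$R_1 = 1$. Hence $\ZZ_C = q^{1-g}$, which is not symmetric for a smooth curve
$C$ of genus $g > 1$. Therefore $r = 3$.

In this case, the hook formula for plane partitions with one infinite leg
\cite{ORV} gives $R_2 = (1-q)^{-1}(1-q^2)^{-1}$. Let $C$ be a smooth complete
intersection of two very ample divisors $H_1$ and $H_2$. By (\ref{double})
and the adjunction formula,
\[
\ZZ_{2C}(1/q) = q^{a_1 + a_2 + 2 - 2g}\, \ZZ_{2C}(q)
= q^{-K_X \cdot C}\, \ZZ_{2C}(q).
\]
As $\ZZ_{2C} \ne 0$, we get $K_X \cdot H_1 \cdot H_2 = 0$. The very ample
divisors generate the Picard group. So $K_X \cdot H^2 = K_X^2 \cdot H = 0$ for
an ample divisor $H$, and $K_X$ is numerically trivial by the Hodge index
theorem.
\end{proof}

\end{document}
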